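\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\m}{\bs{m}}
\newcommand{\bu}{\bs{u}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bw}{\bs{w}}
\newcommand{\h}{\bs{h}}
\newcommand{\p}{\bs{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\title[The large-domain limit of bimerons]
{A short proof of the large-domain limit for bimeron configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bimerons are solitons of unit degree in chiral ferromagnets with an easy
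plane. Bacho and Melcher showed that, for sufficiently weak chiral coupling,
energy minimizers on large tori subconverge to a bimeron on the plane. We give
a short proof of this theorem, valid for all couplings
$0<|\lambda|\le 1/\sqrt2$. By the area formula, each minimizer takes some value
away from the easy plane exactly once. Centering at the preimage of this value
preserves the degree in the limit. No rigidity estimate, small-energy
regularity, or analysis of necks and far fields is needed.
\end{abstract}

\maketitle

\section{Introduction}

A field $\m$ from the plane or a flat torus into the unit sphere
$\St\subset\R^3$ with finite Dirichlet energy has a topological degree
\[
\deg\m=\frac1{4\pi}\int\omega(\m)\dd x,
\qquad
\omega(\m)=\m\cdot(\partial_1\m\times\partial_2\m).
\]
The degree need not survive a weak limit: it can concentrate at a point or, on
large domains, spread out or escape to infinity. Existence proofs for
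topological solitons have to exclude these possibilities. Brezis and Coron
\cite{BC} excluded concentration for harmonic maps by a strict energy inequality
involving $4\pi$, the energy of one bubble. Melcher \cite{Melcher} found that
the Dzyaloshinskii--Moriya interaction (DMI) produces such an inequality, and
used it to construct chiral skyrmions in the plane.

\subsubsection*{Chiral bimerons}
We write $\m=(m,m_3)$ and consider, on $\T^2=\R^2/\Z^2$, the energy of an
easy-plane chiral magnet,
\[
E_{\lambda,\eps}(\m)=\int_{\T^2}e_{\lambda,\eps}(\m)\dd x,
\qquad
e_{\lambda,\eps}(\m)=\frac{|\nabla\m|^2}{2}
+\lambda(\nabla\cdot m)\frac{m_3}{\eps}
+\frac12\Bigl(\frac{m_3}{\eps}\Bigr)^2 .
\]
Its minimizers of degree $\pm1$ are called \emph{bimerons}; see \cite{BLK} for
the physical background. In units of $\eps$ the torus has side length $1/\eps$,
so $\eps\to0$ is a large-domain limit. Bacho and Melcher \cite[Theorem~4]{BM}
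proved that for fixed $0<|\lambda|<\lambda_0\ll1$, suitably rescaled minimizers
subconverge in this limit to a critical point of unit degree on $\R^2$. The
difficulty is to show that the limit still carries the degree.

\subsubsection*{Earlier approaches}
Deng, Ignat and Lamy \cite{DIL} constructed minimizing bimerons on $\R^2$ for
small coupling, with an equivalent form of the DMI. They compare low-energy
fields with M\"obius maps through the quantitative rigidity theorem of
Bernand-Mantel, Muratov and Simon \cite{BMS}. The proof in \cite{BM} uses this
rigidity theorem and the description of low-energy fields in \cite{DIL} to
control the neck region. It also requires an energy gap for anisotropic harmonic
maps into the circle, small-energy estimates of third order that are uniform in
$\eps$, and two-sided bounds on the core radius.

We replace these steps by counting preimages. A minimizer is surjective and has
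Dirichlet energy below $8\pi$, so it takes some regular value away from the
equator exactly once. We center at the preimage and rescale by $\eps$. The limit
approaches the equator at infinity, so its degree is decided on a large disk,
and there it is the sign of the Jacobian at that one preimage.

\medskip
In Section~\ref{sec:bounds} we prove the energy bounds and the existence of
minimizers. The strategy is that of \cite{Melcher,BM}. The trial field is the
M\"obius prototype of \cite{BLK,BM,DIL}, with the harmonic tail correction found
for skyrmions on a disk in \cite{MMSS} in place of a cut-off. The existence
argument is that of \cite{BC}, written with the completed square of Belavin and
Polyakov \cite{BP}.

\medskip
In Section~\ref{sec:limit} we prove the main result, Theorem~\ref{thm:main},
which is \cite[Theorem~4]{BM} with $\lambda_0=1/\sqrt2$. The gradient bound
comes from the blow-up argument of Sacks and Uhlenbeck \cite{SaU}. As in
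\cite{BM}, bubbles are excluded because the energy density is nonnegative.
Relating energy to the number of preimages is a classical device (compare
\cite{BCL}); our contribution is to use it to choose the centers. The other two
theorems of \cite{BM}, on the conformal limit and on the energy gap, are neither
used nor reproved here.

\medskip
Besides linear elliptic estimates, Sard's theorem, the area formula and the
Brouwer degree \cite[Chapter~1]{Nirenberg}, we use three standard results.
Throughout, $D_r(x)$ is the disk of radius $r$ about $x$, and $D_r=D_r(0)$.
\begin{enumerate}
\item[(A)] Smooth maps are dense in $H^1(\T^2;\St)$ \cite[\S4]{ScU}. Hence
$\deg$ is integer-valued on this space.
\item[(B)] Let $\bu\in H^1(D_1;\R^3)$ be a weak solution of
$-\Delta\bu=\Omega\cdot\nabla\bu+\bs g$, where
$\Omega\in L^2(D_1;\mathfrak{so}(3)\otimes\R^2)$ and $\bs g\in L^p$ with
$1<p<2$. Then $\bu\in W^{2,p}_\loc$ (\cite[Theorem~1.1]{ST}, building on
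\cite{Riviere}).
\item[(C)] A nonconstant smooth harmonic map $\h:\R^2\to\St$ satisfies
$\frac12\int|\nabla\h|^2\dd x\ge4\pi$. Indeed, if its energy is finite, it
extends to a harmonic self-map of $\St$ \cite[Theorem~3.6]{SaU}, and such maps
are holomorphic or antiholomorphic \cite[\S11]{EL}.
\end{enumerate}

\section{Energy bounds and existence}\label{sec:bounds}

On the torus,
$\int|\nabla m|^2\dd x=\int(\nabla\cdot m)^2+(\partial_1m_2-\partial_2m_1)^2\dd x$.
Young's inequality therefore gives, for $|\lambda|<1$,
\begin{equation}\label{eq:lower}
E_{\lambda,\eps}(\m)\ge\frac{1-\lambda^2}{2}
\max\Bigl\{\int_{\T^2}|\nabla\m|^2\dd x,\
\int_{\T^2}\frac{m_3^2}{\eps^2}\dd x\Bigr\}.
\end{equation}
Pointwise we have only $(\nabla\cdot m)^2\le2|\nabla\m|^2$, which gives
\begin{equation}\label{eq:positive}
e_{\lambda,\eps}(\m)\ge\tfrac12(1-2\lambda^2)|\nabla\m|^2\ge0
\qquad\text{if }\lambda^2\le\tfrac12 .
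\end{equation}
Fix $d\in\{-1,1\}$ and set
\[
I_{\lambda,\eps}=\inf\bigl\{E_{\lambda,\eps}(\m):
\m\in H^1(\T^2;\St),\ \deg\m=d\bigr\}.
\]

\begin{prop}\label{prop:upper}
For all $\lambda\ne0$ and $\bar\eps>0$ there is $\delta\in(0,1)$ such that
\[
I_{\lambda,\eps}<4\pi(1-\delta)\qquad\text{for all }0<\eps\le\bar\eps .
\]
\end{prop}

\begin{thm}\label{thm:existence}
For $0<|\lambda|<1$ and $\eps>0$ the infimum $I_{\lambda,\eps}$ is attained.
Every minimizer is smooth and solves
\begin{equation}\label{eq:EL}
\Delta\m+|\nabla\m|^2\m=(\bs 1-\m\otimes\m)
\left[\frac\lambda\eps\binom{-\nabla m_3}{\nabla\cdot m}
+\frac{m_3}{\eps^2}\,\bs e_3\right].
\end{equation}
\end{thm}

\subsection{Upper bound construction}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\rho=1/(2\bar\eps)$ and $0<a<\rho$, and fix the signs $s_3=-\sgn\lambda$
and $s_2=d\,s_3$. In polar coordinates $(r,\varphi)$ put
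$q=a(1-r^2/\rho^2)_+$ and $\theta=2\arctan(q/r)$, and define
\[
\bv=\frac{(r^2-q^2,\ 2s_2\,q\,x_2,\ 2s_3\,q\,x_1)}{r^2+q^2}
=(\cos\theta,\ s_2\sin\theta\sin\varphi,\ s_3\sin\theta\cos\varphi).
\]
This field is Lipschitz and equals $\bs e_1$ outside $D_\rho$. The angle
$\theta$ decreases from $\pi$ to $0$ on $(0,\rho]$, so
$\int_0^\rho\theta'\sin\theta\dd r=-2$. Since
$\omega(\bv)=-s_2s_3\,\theta'\sin\theta/r$, the degree of $\bv$ is $d$.

For $r<\rho$ we have
$\theta'+\sin\theta/r=-4a\rho^{-2}/(1+q^2/r^2)$, and hence
\[
\frac12\int_{\R^2}|\nabla\bv|^2\dd x
=4\pi+\pi\int_0^\rho\Bigl(\theta'+\frac{\sin\theta}{r}\Bigr)^2r\dd r
\le4\pi+\frac{8\pi a^2}{\rho^2}.
\]
From $\sin\theta\le\min\{1,2a/r\}$ we get
\[
\frac12\int_{\R^2}v_3^2\dd x=\frac\pi2\int_0^\rho\sin^2\theta\;r\dd r
\le\frac{\pi a^2}{4}+2\pi a^2\ln\frac\rho a .
\]
In the DMI term, $v_3\,\partial_2v_2$ is odd in $x_1$, while
$v_3\,\partial_1v_1=s_3|\theta'|\sin^2\theta\cos^2\varphi$. Since
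$\theta(a/2)>\pi/2$, restricting the radial integral to $r\ge a/2$ gives
\begin{align*}
\lambda\int_{\R^2}(\nabla\cdot v)\,v_3\dd x
&=-\pi|\lambda|\int_0^\rho|\theta'|\sin^2\theta\;r\dd r\\
&\le-\frac{\pi|\lambda|a}{2}\int_0^{\pi/2}\sin^2t\dd t
=-\frac{\pi^2|\lambda|a}{8}.
\end{align*}
The gain is of order $a$ and the losses are of order $a^2|\ln a|$. We can
therefore fix $a$ and $\delta$ with
$\int_{\R^2}e_{\lambda,1}(\bv)\dd x<4\pi(1-\delta)$. For $\eps\le\bar\eps$ the
field $\bv(\cdot/\eps)$ is constant outside $D_{1/2}$. It defines a map on
$\T^2$ of degree $d$ whose energy $E_{\lambda,\eps}$ equals this integral.
\end{proof}

\subsection{Existence of minimizers}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By \eqref{eq:lower}, a minimizing sequence has a subsequence $(\m_j)$ that
converges to some $\m\in H^1(\T^2;\St)$ weakly in $H^1$, strongly in $L^2$ and
almost everywhere. The DMI and anisotropy terms converge along it. Moreover,
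\[
\tfrac12|\nabla\m_j|^2\pm\omega(\m_j)
=\tfrac12\,|\partial_1\m_j\mp\m_j\times\partial_2\m_j|^2,
\]
and the vector on the right converges weakly in $L^2$ to
$\partial_1\m\mp\m\times\partial_2\m$. Thus both functionals
$E_{\lambda,\eps}\pm4\pi\deg$ are lower semicontinuous along the sequence, which
means that
\[
E_{\lambda,\eps}(\m)+4\pi\,|\deg\m-d|\le I_{\lambda,\eps}<4\pi .
\]
Since $E_{\lambda,\eps}(\m)\ge0$, (A) gives $\deg\m=d$, and $\m$ is a minimizer.

Now let $\m$ be any minimizer. For smooth $\bs\phi$ and small $t$, the field
$(\m+t\bs\phi)/|\m+t\bs\phi|$ has degree $d$ by (A) and continuity in $t$. So
$\m$ solves \eqref{eq:EL} weakly. The right-hand side of \eqref{eq:EL} lies in
$L^2$, and $|\nabla\m|^2\m=\Omega\cdot\nabla\m$ with
$\Omega_{ij}=m_i\nabla m_j-m_j\nabla m_i$. By (B), $\m\in W^{2,p}$ for all
$p<2$. Hence $\nabla\m$, and then $\Delta\m$, lie in $L^p$ for all $p<\infty$.
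It follows that $\m\in C^{1,\alpha}$, and Schauder estimates give smoothness.
\end{proof}

\begin{rem}
The same proof applies on the unit disk with a constant boundary value
$(c,0)\in\St$, the setting of \cite[Theorem~1]{BM}, and gives minimizers of
energy below $4\pi$ that are smooth in the interior. One extends admissible
fields by $(c,0)$ to a larger torus, and rotates $x$ and $v$ by the same angle
so that the trial field has the required boundary value.
\end{rem}

\section{The large-domain limit}\label{sec:limit}

From now on a \emph{minimizer} is a field that attains $I_{\lambda,\eps}$,
regarded also as a periodic field on $\R^2$.

\begin{thm}\label{thm:main}
Let $0<|\lambda|\le1/\sqrt2$ and $\eps_k\to0$, and let $\m_k$ be any minimizers
of $E_{\lambda,\eps_k}$ of degree $d=\pm1$. There are points $x_k\in\T^2$ such
that, along a subsequence, the fields
\[
\bu_k(x)=\m_k(x_k+\eps_kx)
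\]
converge weakly in $H^2_\loc(\R^2)$ and strongly in $C^1_\loc(\R^2)$. The limit
$\bu:\R^2\to\St$ is a smooth critical point of
$\int_{\R^2}e_{\lambda,1}(\,\cdot\,)\dd x$ with
\[
\int_{\R^2}|\nabla\bu|^2+u_3^2\dd x<\infty
\qquad\text{and}\qquad\deg\bu=d .
\]
\end{thm}

This is \cite[Theorem~4]{BM} with scales $R_k=\eps_k$ and limiting parameter
$\eps_0=1$. The space $H^1(\R^2;\St)$ in that statement is the homogeneous one,
since a unit vector field on $\R^2$ is never square integrable.

We fix $\lambda$ as in the theorem, assume $\eps\le1$, and take $\delta$ from
Proposition~\ref{prop:upper} with $\bar\eps=1$. Since $1-\lambda^2\ge\frac12$,
\eqref{eq:lower} shows that every minimizer satisfies
\begin{equation}\label{eq:apriori}
\frac12\int_{\T^2}|\nabla\m|^2\dd x<8\pi(1-\delta),
\qquad
\frac12\int_{\T^2}\frac{m_3^2}{\eps^2}\dd x<8\pi .
\end{equation}

\subsection{The gradient bound}

If $\m$ solves \eqref{eq:EL}, then $\m(x_0+R\,\cdot)$ solves it with $\eps/R$ in
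place of $\eps$. The next lemma provides limits of such rescalings.

\begin{lemma}\label{lem:compact}
Let $\bu_k:\R^2\to\St$ be smooth solutions of \eqref{eq:EL} with parameters
$\sigma_k\ge1$ in place of $\eps$. Suppose that $\sigma_k\to\sigma\in[1,\infty]$
and $|\nabla\bu_k|\le K$. Then a subsequence converges, weakly in $H^2_\loc$ and
strongly in $C^1_\loc$, to a smooth solution with parameter $\sigma$. For
$\sigma=\infty$ the limit is a harmonic map.
\end{lemma}

\begin{proof}
The equation gives $|\Delta\bu_k|\le(K+1)^2$. Hence $(\bu_k)$ is bounded in
$W^{2,4}_\loc$, which embeds compactly in $C^1_\loc$. The equation passes to the
limit, and the limit is smooth by Schauder estimates.
\end{proof}

\begin{prop}\label{prop:gradient}
There is $K=K(\lambda)$ such that $|\nabla\m|\le K/\eps$ for all $0<\eps\le1$
and all minimizers $\m$ of $E_{\lambda,\eps}$.
\end{prop}

\begin{proof}
Otherwise there are $\eps_k\le1$ and minimizers $\m_k$ with
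$\sigma_k:=\eps_kM_k\to\infty$, where $M_k=\max|\nabla\m_k|=|\nabla\m_k(y_k)|$.
In particular $M_k\to\infty$. By Lemma~\ref{lem:compact}, the fields
$\h_k=\m_k(y_k+\cdot/M_k)$ subconverge in $C^1_\loc$ to a harmonic map $\h$ with
$|\nabla\h(0)|=1$. For every $L>0$, \eqref{eq:positive} and
Proposition~\ref{prop:upper} give
\begin{align*}
\frac12\int_{D_L}|\nabla\h|^2\dd x
&=\lim_{k\to\infty}\int_{D_L}e_{\lambda,\sigma_k}(\h_k)\dd x\\
&=\lim_{k\to\infty}\int_{D_{L/M_k}(y_k)}e_{\lambda,\eps_k}(\m_k)\dd x
\le4\pi(1-\delta).
\end{align*}
This contradicts (C).
\end{proof}

\subsection{Localization of the degree}

The first lemma selects the centers. The second says that the degree on the
plane can be computed from any open part of the sphere. We write $\mathrm dA$
for the area form of $\St$.

\begin{lemma}\label{lem:once}
Every minimizer $\m$ has a regular value $\p$ with $|p_3|>\delta$ and exactly
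one preimage $x\in\T^2$. At this point, $\sgn\omega(\m)(x)=d$.
\end{lemma}

\begin{proof}
Since $\deg\m\ne0$, every value is taken. The set
$\{\p\in\St:|p_3|>\delta\}$ has area $4\pi(1-\delta)$. If each regular value in
it had at least two preimages, Sard's theorem and the area formula would give
\[
8\pi(1-\delta)\le\int_{\St}\#\,\m^{-1}(\p)\dd A
=\int_{\T^2}|\omega(\m)|\dd x\le\frac12\int_{\T^2}|\nabla\m|^2\dd x,
\]
contrary to \eqref{eq:apriori}. The last claim holds because the degree is the
signed number of preimages of a regular value.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $\bu:\R^2\to\St$ be smooth with $\nabla\bu\in L^2$, and let
$\chi\in C^\infty(\St)$ satisfy $\int_{\St}\chi\dd A=1$. Then
\[
\deg\bu=\int_{\R^2}\chi(\bu)\,\omega(\bu)\dd x .
\]
\end{lemma}

\begin{proof}
The form $(\chi-\frac1{4\pi})\dd A$ has integral zero, so it equals
$\mathrm d\alpha$ for a smooth one-form $\alpha$ on $\St$. Choose
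$\eta\in C_c^\infty(\R^2)$ with $\eta=1$ on $D_1$, and put
$\eta_R=\eta(\cdot/R)$. By Stokes' theorem,
\begin{align*}
\Bigl|\int_{\R^2}\eta_R\bigl(\chi(\bu)-\tfrac1{4\pi}\bigr)\omega(\bu)\dd x\Bigr|
&=\Bigl|\int_{\R^2}\mathrm d\eta_R\wedge\bu^*\alpha\Bigr|\\
&\le\|\alpha\|_{L^\infty}\|\nabla\eta\|_{L^2}
\|\nabla\bu\|_{L^2(\R^2\setminus D_R)} .
\end{align*}
Let $R\to\infty$ and use dominated convergence on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\p_k$ and $x_k$ be the value and the point that Lemma~\ref{lem:once}
provides for $\m_k$. After passing to a subsequence, all $\p_k$ lie in the same
cap $V$, either $\{p_3>\delta\}$ or $\{p_3<-\delta\}$. Fix
$\chi\in C_c^\infty(V)$ with $\int_{\St}\chi\dd A=1$.

The fields $\bu_k$ solve \eqref{eq:EL} with parameter $1$, and
$|\nabla\bu_k|\le K$ by Proposition~\ref{prop:gradient}. By
Lemma~\ref{lem:compact} they subconverge, in the stated sense, to a smooth
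solution $\bu$. Thus $\bu$ is a critical point on $\R^2$. Rescaling
\eqref{eq:apriori} and passing to the limit on each disk shows that $\nabla\bu$
and $u_3$ belong to $L^2(\R^2)$.

It remains to compute the degree. Being Lipschitz and square integrable, $u_3$
tends to zero at infinity. Choose $L$ such that $|u_3|<\delta$ on
$\R^2\setminus D_L$. For large $k$, the following two statements hold:
\begin{enumerate}
\item[(i)] $\bu_k(\partial D_L)$ does not meet $V$, by uniform convergence on
$\partial D_L$;
\item[(ii)] $0$ is the only preimage of $\p_k$ under $\bu_k$ in $D_L$, because
$D_{\eps_kL}(x_k)$ embeds in $\T^2$.
\end{enumerate}
By (i) and the connectedness of $V$, the Brouwer degree $\deg(\bu_k,D_L,\p)$ is
the same for all $\p\in V$. By (ii) and Lemma~\ref{lem:once}, it equals $d$ at
$\p=\p_k$. The change of variables formula therefore gives
\[
\int_{D_L}\chi(\bu_k)\,\omega(\bu_k)\dd x
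=\int_V\chi(\p)\deg(\bu_k,D_L,\p)\dd A=d .
\]
The left-hand side passes to the limit by $C^1$ convergence. Since $\chi(\bu)$
vanishes outside $D_L$, Lemma~\ref{lem:weight} yields
\[
\deg\bu=\int_{D_L}\chi(\bu)\,\omega(\bu)\dd x=d. \qedhere
\]
\end{proof}

\subsection{Core radius and minimality}

The proof of the main theorem is complete. We add two consequences.

\begin{rem}
The scales in \cite{BM} are the core radii: for a small threshold
$\kappa\in(0,4\pi)$,
\[
R_{\lambda,\eps}=\sup\Bigl\{\rho>0:\
\sup_x\int_{D_\rho(x)}e_{0,\eps}(\m)\dd y\le\kappa\Bigr\},
\]
where $\m$ is a minimizer. These radii are comparable to $\eps$ as $\eps\to0$.
Indeed, Proposition~\ref{prop:gradient} gives
$e_{0,\eps}(\m)\le(K^2+1)/(2\eps^2)$, which bounds $R_{\lambda,\eps}/\eps$ from
below. The limit in Theorem~\ref{thm:main} has Dirichlet energy at least $4\pi$,
hence more than $\kappa$ on some disk $D_L$. So every sequence $\eps_k\to0$ has
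a subsequence with $R_{\lambda,\eps_k}\le L\eps_k$. Consequently
Theorem~\ref{thm:main} also holds with the scales $R_k=R_{\lambda,\eps_k}$, and
with limiting parameter $\eps_0=\lim\eps_k/R_k\in(0,\infty)$ along a
subsequence.
\end{rem}

\begin{rem}
The limit $\bu$ minimizes $\mathcal E=\int_{\R^2}e_{\lambda,1}\dd x$ among all
$\bw\in H^1_\loc(\R^2;\St)$ of degree $d$ with $\nabla\bw,\,w_3\in L^2$. To see
this, let $\bw$ be such a field and choose radii $r\to\infty$ along which
\[
\gamma_r=r\int_{\partial D_r}|\partial_\tau\bw|^2+w_3^2\dd s\to0 .
\]
On $\partial D_r$ the field $\bw$ is within $C\sqrt{\gamma_r}$ of a point
$\bs c_r$ of the equator. Let $\bw_r=\bw$ in $D_r$ and $\bw_r=\bs c_r$ outside
$D_{2r}$. In between, interpolate linearly in the radial variable and project
to $\St$. The integral of $|\nabla\bw_r|^2+w_{r,3}^2$ over the annulus is at
most $C\gamma_r$. Hence $\mathcal E(\bw_r)\to\mathcal E(\bw)$, and
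$\deg\bw_r=d$ for large $r$ by (A). For large $k$ the field
$\bw_r(\cdot/\eps_k)$ is a competitor on $\T^2$. Together with
\eqref{eq:positive} this gives
\[
\mathcal E(\bu)\le\liminf_{k\to\infty}I_{\lambda,\eps_k}
\le\limsup_{k\to\infty}I_{\lambda,\eps_k}\le\mathcal E(\bw).
\]
This recovers the existence statement of \cite{DIL} in the explicit range
$0<|\lambda|\le1/\sqrt2$. The choice $\bw=\bu$ shows that no energy is lost in
the neck or in the far field.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BLK}
D.~Bachmann, M.~Lianeris, and S.~Komineas.
Meron configurations in easy-plane chiral magnets.
\emph{Phys. Rev. B}, 108:014402, 2023.

\bibitem{BM}
G.~Bacho and C.~Melcher.
Bubbling analysis of bimeron configurations.
arXiv:2512.11400, 2025.

\bibitem{BP}
A.~A. Belavin and A.~M. Polyakov.
Metastable states of two-dimensional isotropic ferromagnets.
\emph{JETP Lett.}, 22:245--247, 1975.

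\bibitem{BMS}
A.~Bernand-Mantel, C.~B. Muratov, and T.~M. Simon.
A quantitative description of skyrmions in ultrathin ferromagnetic films and
rigidity of degree $\pm1$ harmonic maps from $\R^2$ to $\St$.
\emph{Arch. Ration. Mech. Anal.}, 239:219--299, 2021.

\bibitem{BC}
H.~Brezis and J.-M. Coron.
Large solutions for harmonic maps in two dimensions.
\emph{Comm. Math. Phys.}, 92:203--215, 1983.

\bibitem{BCL}
H.~Brezis, J.-M. Coron, and E.~H. Lieb.
Harmonic maps with defects.
\emph{Comm. Math. Phys.}, 107:649--705, 1986.

\bibitem{DIL}
B.~Deng, R.~Ignat, and X.~Lamy.
The conformal limit for bimerons in easy-plane chiral magnets.
arXiv:2506.11955, 2025.

\bibitem{EL}
J.~Eells and L.~Lemaire.
A report on harmonic maps.
\emph{Bull. London Math. Soc.}, 10:1--68, 1978.

\bibitem{Melcher}
C.~Melcher.
Chiral skyrmions in the plane.
\emph{Proc. R. Soc. A}, 470:20140394, 2014.

\bibitem{MMSS}
A.~Monteil, C.~B. Muratov, T.~M. Simon, and V.~V. Slastikov.
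Magnetic skyrmions under confinement.
\emph{Comm. Math. Phys.}, 404:1571--1605, 2023.

\bibitem{Nirenberg}
L.~Nirenberg.
\emph{Topics in Nonlinear Functional Analysis}.
Courant Lecture Notes~6. Amer. Math. Soc., 2001.

\bibitem{Riviere}
T.~Rivi\`ere.
Conservation laws for conformally invariant variational problems.
\emph{Invent. Math.}, 168:1--22, 2007.

\bibitem{SaU}
J.~Sacks and K.~Uhlenbeck.
The existence of minimal immersions of 2-spheres.
\emph{Ann. of Math. (2)}, 113:1--24, 1981.

\bibitem{ScU}
R.~Schoen and K.~Uhlenbeck.
Boundary regularity and the Dirichlet problem for harmonic maps.
\emph{J. Differential Geom.}, 18:253--268, 1983.

\bibitem{ST}
B.~Sharp and P.~Topping.
Decay estimates for Rivi\`ere's equation, with applications to regularity and
compactness.
\emph{Trans. Amer. Math. Soc.}, 365:2317--2339, 2013.

\end{thebibliography}

\end{document}
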